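\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\begin{document}
\begin{center}
{\large\bf A Variational Principle for the Speed of Density Dependent\\
Fronts in Periodic Media with an Arbitrary Reaction Term}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the speed of the free boundary of
$u_t=\nabla\cdot(A(x)\nabla u^m)+f(x,u)$, $m>1$, in a periodic medium of any
dimension is given exactly by an integral variational principle. The reaction
term is any $C^2$ function vanishing at $u=0$ and $u=1$; no sign or concavity
condition is imposed. The speed, when positive, is the maximum over monotone
trial functions of the value of a convex minimization problem. The functional
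carries an exponential weight, and the principle is exact once the weight exceeds
an explicit threshold. The formula of Benguria and Depassier for the homogeneous
line is recovered in the limit of vanishing weight.
\end{abstract}

Populations that disperse to avoid crowding, and tissues that expand under their
own pressure, are described by diffusion equations whose diffusivity vanishes
with the density. The simplest model is
\[
u_t=(u^m)_{xx}+F(u),\qquad m>1,\quad F(0)=F(1)=0,\quad F>0\ \text{in }(0,1).
\tag{1}
\]
The occupied region has a sharp edge, which advances with the least speed $c_0$
of a travelling front \cite{Aronson,Garriz}. This speed cannot be found by
linearizing at $u=0$. Benguria and Depassier \cite{BD95} proved that
\[
c_0=\max_g\ \frac{2\int_0^1\sqrt{mq^{m-1}Fgh}\,dq}{\int_0^1 g\,dq},
\tag{2}
\]
where $g(0)=1$, $g(1)=0$ and $h=-g'>0$.

Principles of this kind have since been found for linear diffusion and reaction
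terms that change sign \cite{BD96}, for convection \cite{BDM}, and for gradient
dependent diffusion \cite{BD18}. Crossley, Falc\'o and Baker \cite{CFB} have
recast the method as a control problem and obtained approximate bounds for
systems, and Bramburger and Goluskin \cite{BG} bound speeds by convex
optimization over auxiliary functions. All this work rests on the ordinary
differential equation for the front, which is lost in a heterogeneous medium.
For such media the known formulas require nondegenerate diffusion. There is an
eigenvalue formula for reaction terms of KPP type \cite{BHN}, and there are
exponentially weighted energy principles for gradient flows in straight
cylinders \cite{LMN,MN}. There are also pointwise min--max formulas, which go
back to Hadeler and Rothe \cite{HR} and were extended in \cite{Hamel,HPS,ElS};
their max--min counterpart fails for monostable reactions \cite{ElS}. For $m>1$,
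sharp periodic waves have been constructed in one dimension \cite{Lou,LouLu},
but we know of no formula for their speed.

Our aim is an exact integral principle for the equation
\[
u_t=\cL(u^m)+f(x,u),\qquad \cL w=\nabla\cdot(A(x)\nabla w),\qquad x\in\R^N,
\tag{3a}
\]
with
\[
m>1,\qquad f(x,0)=f(x,1)=0.
\tag{3b}
\]
The matrix $A$ is smooth, symmetric and positive definite, $f$ is $C^2$ on
$\R^N\times[0,1]$, and both are $\mathbb Z^N$-periodic in $x$. Nothing else is
assumed. The reaction may be monostable, bistable, multistable or of ignition
type, and its type may change from place to place. We put $f=0$ for $u>1$, and
write $\T=\R^N/\mathbb Z^N$, $K=\T\times[0,1]$, $D(q)=mq^{m-1}$ and
$|\xi|_A^2=\xi\cdot A\xi$.

We use the following standard facts about the Cauchy problem
\cite{Vazquez,DiB,LSU}. Smooth initial data with bounded derivatives and a
positive lower bound give classical solutions. On finite time intervals these
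keep a positive lower bound, and $u_t$, $\nabla u$, $\nabla^2u$ are bounded.
Bounded nonnegative data give weak solutions, which are limits of the classical
ones and obey the comparison principle. They are equicontinuous away from $t=0$.
If the data converge boundedly almost everywhere, the solutions converge locally
uniformly for $t>0$.

Fix a unit vector $e$. Let $u^s$ be the solution that is initially $1$ for
$x\cdot e<s$ and $0$ elsewhere. Then $u^s$ is nondecreasing in $s$, and
$u^{s+n\cdot e}(t,x+n)=u^s(t,x)$ for $n\in\mathbb Z^N$. The advance of the free
boundary and its speed are
\[
X(t)=\sup\{x\cdot e-s:\ x\in\R^N,\ s\in\R,\ u^s(t,x)>0\},\qquad
c^*=\lim_{t\to\infty}\frac{X(t)}t .
\tag{4}
\]
The limit exists for the following reason. With $\alpha=e^{C(t-1)}$ and $C$
large, $[\alpha(e^C+\alpha+s-x\cdot e)_+]^{1/(m-1)}$ is a supersolution for
$0\le t\le1$, so $X$ is bounded above on $[0,1]$. Moreover
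$u^s(t,\cdot)\le u^{s+X(t)}(0,\cdot)$ almost everywhere, so $X$ is subadditive.
By periodicity, fixing $s$ in Eq.~(4) changes $X$ by at most $1$. For Eq.~(1)
one has $c^*=c_0$.

The principle involves two trial functions on $K$. The class $\cG$ consists of
the integrable functions $g(x,q)\ge0$, with positive integral, that are
nonincreasing in $q$. The class $\cZ$ consists of the functions
$Z(x,q)=z(x,v)$, where $v=q^{m-1}$, such that $z\in C^2(K)$, $z>0$ and $z_v>0$.
For $\mu>0$ let $\nabla_\mu=\nabla+\mu e$ and
$\cL_\mu=\nabla_\mu\cdot A\nabla_\mu$, both acting on $x$, and put
\[
\cM_\mu[Z]=\frac{\partial}{\partial q}
\left(\frac{D\,|\nabla_\mu Z|_A^2}{Z_q}\right)-D\,\cL_\mu Z+fZ_q .
\tag{5}
\]
This function is continuous on $K$, because $D/Z_q=mq/((m-1)z_v)$ and
$fZ_q=(m-1)(f/q)\,vz_v$. Finally, define
\[
R_\mu(g,Z)=\frac{\int_K g\,\cM_\mu[Z]\,dx\,dq}{\mu\int_K gZ\,dx\,dq},
\tag{6}
\]
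\[
k_0=\max\left\{0,\ \max_K\left(\frac{qf_{qq}}{m-1}-f_q\right)\right\}.
\tag{7}
\]
Our result is the following. {\it For every $\mu>0$ and every $g\in\cG$,
\[
c^*\ge\inf_{Z\in\cZ}R_\mu(g,Z).
\tag{8}
\]
For every $\mu>0$ such that $\mu c^*>k_0$,
\[
c^*=\max_{g\in\cG}\ \inf_{Z\in\cZ}R_\mu(g,Z)
=\inf_{Z\in\cZ}\ \sup_{g\in\cG}R_\mu(g,Z).
\tag{9}
\]}%
In particular $c^*>0$ if and only if the right side of Eq.~(8) is positive for
some $\mu$ and $g$. Any positive lower bound $c_1$ for the speed shows that all
$\mu>k_0/c_1$ are admissible in Eq.~(9). The constant $k_0$ does not involve $A$
or the variation of $f$ on small scales in $x$. For $f=r(x)u(1-u)$ with $r\ge0$
it equals $(m-3)_+\max r/(m-1)$.

The number $k_0$ enters through one observation. The derivative of
$f(x,q)+kq$ with respect to $q^m$ is $(f_q+k)/D$, and this is nonincreasing in
$q$ when $k\ge k_0$. Hence {\it $f(x,q)+kq$ is a concave function of $q^m$ for
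$k\ge k_0$, whatever the shape of $f$}. The exponential weight will replace $f$
by $f+kq$.

We also need the primitive
\[
S_Z(x,a)=\int_0^a\cM_\mu[Z]\,dq
=\frac{D\,|\nabla_\mu Z|_A^2}{Z_q}\bigg|_{q=a}
+\int_0^a(fZ_q-D\,\cL_\mu Z)\,dq .
\tag{10}
\]
By the Cauchy--Schwarz inequality it is convex and positively homogeneous in
$Z$. For fixed $x$, the sets $\{q:g(x,q)>r\}$ are intervals starting at $0$.
Integrating over $r$, we see that for $g\in\cG$ and bounded $\psi$,
\[
\int_0^a\psi(x,q)\,dq\le0\ \text{ for all }(x,a)\in K
\quad\Longrightarrow\quad\int_Kg\psi\le0 .
\tag{11}
\]
Thus the numerator of $R_\mu$ is convex in $Z$ and linear in $g$. With the
normalization $\int_KgZ=1$, the infimum in Eq.~(8) is a convex problem.

\medskip
We begin with the proof of Eq.~(8). Let $\lambda$ be its right side, which we
may assume finite, and fix $T>0$. For $0<\eta<1$ take a smooth nonincreasing
function $\zeta$ equal to $1+\eta$ on $(-\infty,0]$ and to $\eta$ on
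$[\eta,\infty)$. Let $U^s$ be the classical solution with datum
$\zeta(x\cdot e-s)$. For $0\le t\le T$ its positive lower bound and the bounds on
its derivatives are uniform in $s$. By continuous dependence and periodicity,
there is an $\ell$ such that $U^s\ge1+\eta/2$ whenever $s\ge x\cdot e+\ell$.

Let $H$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\delta]$ and to
$1$ on $[\delta,\infty)$, and put
\[
\chi^s(t,x,q)=H\bigl(q^m-U^s(t,x)^m\bigr),\qquad 0\le q\le1 .
\]
We take $\delta$ so small that $\chi^s$ vanishes for $s\ge x\cdot e+\ell$, and
also for $q$ below a fixed positive number. Constants may depend on $\eta$, $T$,
$\mu$ and $g$, but not on $\delta$ or $s$. Drop the index $s$ and set $0/0=0$.
Since $|q-U|\le C\delta$ on the support of $\chi_q$, we have
\begin{align*}
\frac{D\,|\nabla\chi|_A^2}{\chi_q}\bigg|_{q=a}&=H'(a^m-U^m)\,|\nabla U^m|_A^2,\\
\int_0^aD\,\cL\chi\,dq&=H'(a^m-U^m)\,|\nabla U^m|_A^2-\chi(a)\,\cL(U^m),\\
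\int_0^af\chi_q\,dq&=\chi(a)\,\bigl(f(x,U)+O(\delta)\bigr),\\
\partial_t\int_0^a\chi\,dq&=-U_t\int_0^a\frac{D(U)}{D(q)}\,\chi_q\,dq
=-\chi(a)\,\bigl(U_t+O(\delta)\bigr).
\end{align*}
Because $U$ solves Eq.~(3a), these identities give
\[
\frac{D\,|\nabla\chi|_A^2}{\chi_q}\bigg|_{q=a}
+\int_0^a(f\chi_q-D\,\cL\chi+\chi_t)\,dq\le C\delta\,\chi(a).
\tag{12}
\]
Now superpose the translates:
\[
Y(t,x,q)=\mu\int_\R e^{\mu(s-x\cdot e)}\chi^s(t,x,q)\,ds,\qquad
Z=Y+\delta(1+q^{m-1}).
\]
The function $Y$ is periodic in $x$, is $C^2$ in $(x,q)$, is nondecreasing in $q$
and vanishes for small $q$. Hence $Z\in\cZ$ for each $t$, and $0\le Y\le Cq$.
Applying $\nabla_\mu$ or $\cL_\mu$ to $Y$ amounts to applying $\nabla$ or $\cL$
to $\chi^s$ under the integral. We integrate Eq.~(12) against
$\mu e^{\mu(s-x\cdot e)}ds$ and use the Cauchy--Schwarz inequality in the
quadratic term. The result is
\[
S_Z(x,a)+\int_0^aY_t\,dq\le C\delta a .
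\]
By Eq.~(11) and the definition of $\lambda$,
\[
\frac d{dt}\int_KgY\le-\int_Kg\,\cM_\mu[Z]+C\delta
\le-\mu\lambda\int_KgY+C\delta .
\]
At $t=0$ we have $Y\le1$, since $\chi^s=0$ for $s\ge x\cdot e$. We integrate up
to time $T$, let $\delta\to0$, and then let $\eta\to0$ using Fatou's lemma. With
$\Gamma(x,w)=\int_w^1g(x,q)\,dq$ we obtain
\[
\mu\int_{[0,1]^N}\int_\R e^{\mu(s-x\cdot e)}\,\Gamma\bigl(x,u^s(T,x)\bigr)\,ds\,dx
\le e^{-\mu\lambda T}\int_Kg .
\tag{13}
\]
For $s<x\cdot e-X(T)$ we have $u^s(T,x)=0$, so the left side is at least
$e^{-\mu X(T)}\int_Kg$. Therefore $X(T)\ge\lambda T$, which proves Eq.~(8).

\medskip
The existence of a $g$ that gives equality will follow from an upper bound and
a separation argument. For $k>0$ and $Z\in\cZ$ let
\begin{align*}
\phi_Z(x,a)&=\frac1a\int_0^a(\cM_\mu[Z]-kZ)\,dq\\
&=\frac m{m-1}\,\frac{|\nabla_\mu z|_A^2}{z_v}(x,a^{m-1})
+\frac1a\int_0^a(fZ_q-D\,\cL_\mu Z-kZ)\,dq .
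\tag{14}
\end{align*}
This extends continuously to $K$, and the last term equals $-kZ(x,0)$ at $a=0$.
The upper bound is
\[
k>k_0\ \text{ and }\ \phi_Z<0\text{ on }K\text{ for some }Z\in\cZ
\quad\Longrightarrow\quad c^*\le k/\mu .
\tag{15}
\]
The hypothesis is an inequality integrated in $q$. It does not make $Z$ into a
supersolution, so the usual comparison principle does not apply. We compare
weighted time integrals of $u^m$ instead. Such integrals are a form of the
Baiocchi transform, used for Hele-Shaw flow with growth in \cite{MPQ}. The
reaction term is handled by the majorization inequality of Hardy, Littlewood and
P\'olya, as in the comparison of concentrations for the porous medium equation
\cite{Vazquez}.

To prove Eq.~(15), multiply $Z$ by a constant so that $Z<1$. Extend it as a $C^2$
function to $1\le q\le\theta$, for some $\theta>1$, keeping $Z_q>0$ and
$\theta Z\le1$. For $0<\kappa<1$ put $\tilde Z=q^\kappa Z$, so that
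$\tilde Z\le1$, and define $S_{\tilde Z}$ by the last expression in Eq.~(10).
Since $\tilde Z_q\ge q^\kappa Z_q$, its quadratic term is at most $a^\kappa$
times that of $Z$. Also
\[
f\tilde Z_q-D\,\cL_\mu\tilde Z-k\tilde Z
=q^\kappa\,(fZ_q-D\,\cL_\mu Z-kZ+\kappa fZ/q).
\]
The terms in parentheses are bounded, and
$\int_0^a|(q/a)^\kappa-1|\,dq\le\kappa a$. Hence, for all small $\kappa$,
\[
S_{\tilde Z}(x,a)-k\int_0^a\tilde Z\,dq\le a^{1+\kappa}(\phi_Z+C\kappa)<0,
\qquad0<a\le1 .
\tag{16}
\]

We use $\tau=e^{kt}$ as the time variable and suppress the dependence on $s$. Let
$u(\tau,x)=u^s(t,x)$ for $\tau>1$ and $u=0$ for $0<\tau\le1$. The function
$\Theta(x,q)=e^{\mu(x\cdot e-s)}\tilde Z(x,q)$ increases strictly in $q$ from
$\Theta(x,0)=0$. Let $\bar u(\tau,x)$ be the root $q$ of $\Theta(x,q)=\tau$ if
$\tau<\Theta(x,\theta)$, and $\bar u=\theta$ otherwise. Then $\bar u$ is
continuous, positive and nondecreasing in $\tau$. Put
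\[
W=\int_0^\tau u^m\,d\tau',\qquad\bar W=\int_0^\tau\bar u^m\,d\tau',\qquad
\Psi(x,q)=f(x,q)+kq .
\]
Equation (3a) says that $(e^{kt}u)_t=e^{kt}[\cL(u^m)+\Psi(x,u)]$. In the half
space $x\cdot e>s$, where the initial datum vanishes, integration in time gives
\[
\cL W=k\tau u-\int_0^\tau\Psi(x,u)\,d\tau'
\tag{17a}
\]
in the sense of distributions. The right side is continuous in $x$.

Next consider a point where $a=\bar u(\tau,x)\le1$. Near it $\bar u$ is $C^2$ in
$x$, with $\nabla\bar u=-\nabla\Theta/\Theta_q$. The substitution
$\tau'=\Theta(x,q)$ gives $\bar W=\tau a^m-\int_0^aD\Theta\,dq$, whence
$\nabla\bar W=-\int_0^aD\nabla\Theta\,dq$ and
\[
\cL\bar W=\frac{D\,|\nabla\Theta|_A^2}{\Theta_q}\bigg|_{q=a}
-\int_0^aD\,\cL\Theta\,dq .
\]
The same substitution gives
\[
\int_0^\tau\Psi(x,\bar u)\,d\tau'=k\tau a+\int_0^a(f\Theta_q-k\Theta)\,dq .
\]
Adding these two identities and using Eq.~(16), we find that at such a point
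\[
\cL\bar W<k\tau\bar u-\int_0^\tau\Psi(x,\bar u)\,d\tau' .
\tag{17b}
\]

We claim that $W<\bar W$ for all $\tau>0$, $x$ and $s$. This holds for $\tau\le1$,
where $W=0$. It holds for $x\cdot e\le s$, because there $\bar u=\theta>u$ when
$\tau\ge1$. On a bounded range of $\tau$ it also holds when $x\cdot e-s$ is
large, since then $W=0$. Both functions are continuous in $(\tau,x,s)$ and
invariant under $(x,s)\mapsto(x+n,s+n\cdot e)$. If the claim fails, compactness
therefore gives a first time $\tau_0>1$, an $s$, and a point $x_0$ with
$x_0\cdot e>s$, at which $W=\bar W$. Up to time $\tau_0$ we have $W\le\bar W$
everywhere. At $(\tau_0,x_0)$ the derivative of $W-\bar W$ in $\tau$ is
nonnegative, so $\bar u\le u\le1$ there.

Fix $x=x_0$. For $b\in[0,1]$, the set of $\tau\in(0,\tau_0)$ with $\bar u^m<b$ is
an interval $(0,\tau_b)$, possibly empty. Hence
\[
\int_0^{\tau_0}(b-u^m)_+\,d\tau\ge b\tau_b-W(\tau_b)\ge b\tau_b-\bar W(\tau_b)
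=\int_0^{\tau_0}(b-\bar u^m)_+\,d\tau .
\]
In addition, $u^m$ and $\bar u^m$ have the same integral over $(0,\tau_0)$. A
continuous concave function of $w\in[0,1]$ is a uniform limit of functions of the
form $\beta_0+\beta_1w-\sum_i\gamma_i(b_i-w)_+$ with $\gamma_i\ge0$. Since $\Psi$
is concave in $q^m$, it follows that
\[
\int_0^{\tau_0}\Psi(x_0,u)\,d\tau\le\int_0^{\tau_0}\Psi(x_0,\bar u)\,d\tau .
\tag{18}
\]
Equations (17) and (18), with $u\ge\bar u$, give $\cL(W-\bar W)>0$ at
$(\tau_0,x_0)$. By continuity the same is true for $x$ near $x_0$. The function
$(W-\bar W)(\tau_0,\cdot)$ lies in $W^{2,p}$ near $x_0$ for all finite $p$, and
it has a maximum at $x_0$. This contradicts the strong maximum principle and
proves the claim.

In particular $W\le\tau\bar u^m$. By construction,
$\bar u^\kappa\min Z\le e^{kt-\mu(x\cdot e-s)}$. Wherever the right side is less
than $\min Z$, we get $\bar u\to0$ as $\kappa\to0$. There $W=0$, and so
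$u^s(t,x)=0$. Thus $\mu X(t)\le kt-\log\min Z$, which proves Eq.~(15).

\medskip
We come to the separation argument, which is of the kind familiar from the
Donsker--Varadhan formula for a principal eigenvalue \cite{DV}. We show that
{\it if $k>0$ and no $Z\in\cZ$ has $\phi_Z<0$ on all of $K$, then there is a
$g\in\cG$ with $\inf_ZR_\mu(g,Z)\ge k/\mu$.}

Consider the continuous functions on $K$ that lie above some $\phi_Z$. They form
a convex cone, because $\phi_Z$ is convex and homogeneous in $Z$. By hypothesis
this cone is disjoint from the open cone of negative functions. The Hahn--Banach
and Riesz theorems give a probability measure $\pi$ on $K$ such that
\[
\int\phi_Z\,d\pi\ge0\qquad\text{for all }Z\in\cZ .
\tag{19}
\]
To turn $\pi$ into a function $g$ we need two more facts.

First, any mass of $\pi$ on $a=0$ can be discarded. Given $Z$, apply Eq.~(19) to
$z+j^{-1}(1-e^{-j^2v})$ and let $j\to\infty$. Since $jv\,e^{-j^2v}\le1/j$, the
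last term of Eq.~(14) converges uniformly to its value for $z$. The first term
stays bounded. It converges to its value for $z$ when $a>0$, and to zero when
$a=0$. By dominated convergence,
\[
\int_{a>0}\phi_Z\,d\pi\ge k\int_{a=0}Z\,d\pi\ge0 .
\]
This also shows that $\pi$ is not concentrated on $a=0$. We replace $\pi$ by its
restriction to $a>0$, which is nonzero and still satisfies Eq.~(19).

Second, the marginal of $\pi$ in $x$ has a density. Take
$Z=2+q^{m-1}+\varphi(x)$, with $\varphi$ smooth and $\|\varphi\|_{C^1}\le1$. Then
$\phi_Z=-a^{m-1}\cL\varphi+O(1)$, uniformly in $\varphi$. Let $\nu$ be the
marginal in $x$ of the measure $a^{m-1}\pi$. Using Eq.~(19) for $\pm\varphi$ and
scaling, we get
\[
\Bigl|\int\cL\varphi\,d\nu\Bigr|\le C\|\varphi\|_{C^1}
\]
for every smooth $\varphi$ on $\T$. Given a smooth $\psi$, solve
$\cL\varphi-\varphi=\psi$. For a fixed $p>N$ the standard elliptic estimate gives
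$\|\varphi\|_{C^1}\le C\|\psi\|_{L^p}$, so
$|\int\psi\,d\nu|\le C\|\psi\|_{L^p}$. Hence $\nu$ is absolutely continuous.
Since $a>0$ almost everywhere for $\pi$, so is the marginal of $\pi$.

We may therefore write $\pi=\pi_x(da)\,dx$ and define
\[
g(x,q)=\int_{(q,1]}\frac{\pi_x(da)}a .
\]
This function is nonnegative and nonincreasing in $q$. By Fubini's theorem,
\[
\int_Kg\psi=\int\Bigl(\frac1a\int_0^a\psi(x,q)\,dq\Bigr)d\pi(x,a)
\]
for bounded $\psi$. The choice $\psi=1$ shows that $g\in\cG$. The choice
$\psi=\cM_\mu[Z]-kZ$, together with Eq.~(19), gives $R_\mu(g,Z)\ge k/\mu$ for all
$Z$, as asserted.

We can now prove Eq.~(9). Let $k=\mu c^*>k_0$. If some $Z$ had $\phi_Z<0$ on $K$,
the same would hold for a slightly smaller $k$, and Eq.~(15) would give
$c^*<c^*$. So there is a $g\in\cG$ with $\inf_ZR_\mu(g,Z)\ge c^*$. With Eq.~(8),
this is the first equality in Eq.~(9). Next let $k>\mu c^*$. By Eq.~(8), no $g$
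has $\inf_ZR_\mu(g,Z)\ge k/\mu$, so some $Z$ has $\phi_Z<0$. For this $Z$,
Eq.~(11) gives $\sup_gR_\mu(g,Z)\le k/\mu$. Thus
$\inf_Z\sup_gR_\mu\le c^*$. The reverse inequality follows from the first
equality, and the proof is complete.

\medskip
The attainment of the maximum shows that $c^*$, when positive, is also the speed
of a definite amount of mass, with bounded delay. Apply Eq.~(13) to the
maximizer, for which $\lambda=c^*$. Keep only the range $s\le-n\cdot e$, where
$n\in\mathbb Z^N$, and use the monotonicity of $u^s$ in $s$. This gives
\[
\int_{[0,1]^N}\Gamma\bigl(x,u^0(t,x+n)\bigr)\,dx\le Ce^{\mu(n\cdot e-c^*t)} .
\]
Since $g$ is integrable, the left side is close to $\int_Kg$ whenever $u^0$ has
small mass in the cell $n+[0,1]^N$. Hence there are $\sigma,\ell>0$ such that, at
all times, every cell with $n\cdot e\le c^*t-\ell$ contains mass at least
$\sigma$.

The Euler equation of the principle is the equation of the front. Suppose that a
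smooth solution with $u_t>0$ reaches the level $q$ at the point $x$ at time
$T(x,q)$. By the chain rule, Eq.~(3a) becomes
\[
\partial_q\bigl(D|\nabla T|_A^2/T_q\bigr)-D\,\cL T+fT_q=1 .
\]
For a pulsating front of speed $c$, the function $Z=e^{\mu(cT-x\cdot e)}$ is
periodic and satisfies $\cM_\mu[Z]=\mu cZ$. This is the condition for $R_\mu$ to
be stationary in $g$. The proof above does not need such a front to exist. For
Eq.~(1), let $g=g(q)$ with $g(1)=0$, and write
$Z=\exp(\mu\int^q y^{m-1}dy/p(y))$. Then
\[
R_\mu=\frac{\int_0^1\bigl(mhp+q^{m-1}Fg/p-\mu Dg\bigr)Z\,dq}{\int_0^1gZ\,dq}.
\]
As $\mu\to0$ this becomes the quotient used in \cite{BD95}, whose minimum over
$p$ is the functional in Eq.~(2).

\medskip
In applications the infimum over $Z$ can be bounded by completing a square. Let
$g\in\cG$ be Lipschitz, with $g(x,1)=0$ and $h=-g_q$. Let $b(x,q)$ be a periodic
vector field such that $b$ and $\nabla_xb$ are bounded, and put
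$J=b-DA(\nabla g-\mu ge)$. {\it If, almost everywhere on $K$ and with $0/0=0$,
\[
M(x,q):=\int_q^1(\mu\,e\cdot b-\nabla\cdot b-\mu cg)\,dq'
\ \ge\ \frac{J\cdot A^{-1}J}{4Dh}-fg ,
\tag{20}
\]
then $c^*\ge\inf_ZR_\mu(g,Z)\ge c$.} Indeed, integration by parts gives
\begin{align*}
\int_Kg\,\cM_\mu[Z]
&=\int_K\Bigl[\frac{Dh\,|\nabla_\mu Z|_A^2}{Z_q}+(b-J)\cdot\nabla_\mu Z
+fgZ_q\Bigr]\\
&\ge\int_K\Bigl[b\cdot\nabla_\mu Z
+\Bigl(fg-\frac{J\cdot A^{-1}J}{4Dh}\Bigr)Z_q\Bigr]\\
&\ge\int_K\bigl[b\cdot\nabla_\mu Z-MZ_q\bigr]
=\mu c\int_KgZ+\int_\T M(x,0)Z(x,0)\,dx .
\end{align*}
The last integral is nonnegative, because $M\ge-fg$ and $f(x,0)=0$.

As a check, take Eq.~(1) with $m=2$ and $F=u(1-u)$, whose speed is $1$. For any
$\mu>0$ choose $g=(1-q)^{2+2\mu}$ and $b=(4+2\mu)qg$. Then $J=4(1+\mu)qg$, and
for $c=1$ both sides of Eq.~(20) equal $\mu q(1-q)g$. So this $g$ is a maximizer.
At $\mu=0$ it is the function $(1-q)^2$ found in \cite{BD95}.

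For a heterogeneous example, suppose that $f(x,u)\ge r(x)F(u)$, with $r$ smooth,
periodic and positive, and $F$ as in Eq.~(1). Let $V$ be any smooth periodic
vector field with $\nabla\cdot V=0$, $V\cdot A^{-1}V\le r$ and
$\bar V=\int_\T e\cdot V\,dx>0$. We show that
\[
c^*\ge c_0\,\bar V .
\tag{21}
\]
Let $0<c<c_0\bar V$. Approximating $h$ in $L^1$ in Eq.~(2), we can find
$\epsilon>0$, $q_1<1$ and a Lipschitz function $g(q)$ with the following
properties. It vanishes on $[q_1,1]$, it is $C^1$ with $h>0$ on $[0,q_1]$, and
\[
\int_0^1(\bar V\omega-cg)\,dq>0,\qquad\text{where }
\omega=2\sqrt{(1-\epsilon)DFgh}.
\]
Choose a smooth periodic field $V_1$ with $\nabla\cdot V_1=e\cdot V-\bar V$, and
take $b=\omega(V+\mu V_1)$. Then
\[
M=\mu\int_q^1\bigl[(\bar V+\mu\,e\cdot V_1)\,\omega-cg\bigr]dq',\qquad
\frac{J\cdot A^{-1}J}{4Dh}-fg\le-\epsilon^2rFg+C\mu^2g .
\]
For small $\mu$, $M$ exceeds a fixed positive multiple of $\mu$ on some fixed
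interval $[0,q_0]$, $q_0>0$. On $[q_0,q_1]$ we have $M\ge-\mu cg$, while $rF$ has
a positive lower bound. On $[q_1,1]$ both sides of Eq.~(20) vanish. So Eq.~(20)
holds for small $\mu$, and Eq.~(21) follows. For Eq.~(1) and $V=e$ it is the
lower bound contained in Eq.~(2). For a layered medium, with $A=\alpha(x_2)I$,
$r=r(x_2)$ and $e=e_1$, it gives $c^*\ge c_0\int_0^1\sqrt{\alpha r}\,dx_2$.

\medskip
We end with two remarks on the hypotheses. The first is that some lower bound on
the weight is necessary in Eq.~(9). Let $A=I$, and suppose that $f(x,q)<0$ for
$0<q\le q_1$, as for a bistable reaction. Choose $Z=Z(q)$ in $\cZ$ with $Z_q$ so
large on $[q_1/2,q_1]$ that $\int_0^afZ_q\,dq\le0$ for all $x$ and $a$. Then
$S_Z\le C\mu^2a$ by Eq.~(10), so $R_\mu(g,Z)\le C\mu$ for every $g$. Since
bistable fronts can have positive speed \cite{Garriz}, Eq.~(9) is then false for
small $\mu$. We do not claim that $k_0$ is the smallest possible threshold.

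The second is that the proof uses $m>1$ in an essential way. For $m=1$, adding
$kq$ to $f$ does not affect its concavity, and our argument does not decide
whether a formula like Eq.~(9) holds for general $f$.

\end{document}
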